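\documentclass[letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\op}[1]{\textup{\textsc{#1}}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcounter{savedline}
\newenvironment{code}
 {\par\medskip\begin{algorithmic}[1]\setcounter{ALG@line}{\value{savedline}}}
 {\setcounter{savedline}{\value{ALG@line}}\end{algorithmic}\medskip}

\title{A Wait-free van Emde Boas Trie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A van Emde Boas trie stores a subset of $\{0,\dots,u-1\}$ and performs updates and predecessor queries sequentially in $O(\log\log u)$ steps.

We give a deterministic, wait-free, linearizable counterpart for $N$ processes, using read, write and CAS. \op{Search} takes $O(1)$ steps. \op{Insert}, \op{Delete} and \op{Predecessor} take $O(\log\log u+\min\{c,\log^6N\})$ steps in the worst case, where $c$ is the maximum contention. Their amortized cost is $O(\log\log u+\dot c)$, where $\dot c$ is the point contention of the operation. This improves both terms of the $O(c^2+\log u)$ amortized bound of Ko's lock-free binary trie, and it proves a stronger form of the conjecture made in that paper.

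We also show that $\Omega(\log\log u+\log\min\{N,u\})$ steps are necessary in the worst case. So the sequential bound cannot be retained for all $N$, and for $N\le u$ our bound in terms of $u$ and $N$ is optimal except possibly for the exponent~6.
\end{abstract}

\section{Introduction}

We consider a dynamic set $S\subseteq\{0,\dots,u-1\}$ shared by $N$ asynchronous processes. \op{Insert}$(x)$ and \op{Delete}$(x)$ update $S$ and report whether it changed, and \op{Search}$(x)$ tests membership. \op{Predecessor}$(y)$ returns $\max(\{-1\}\cup\{x\in S:x<y\})$. For a single process, $O(\log\log u)$ steps per operation suffice~\cite{vEB}.

Ko~\cite{Ko} gave a lock-free implementation in which \op{Search} takes $O(1)$ steps. An \op{Insert} has amortized cost $O(\dot c(op)^2+\log u)$, and a \op{Delete} or \op{Predecessor} has amortized cost $O(\dot c(op)^2+\tilde c(op)+\log u)$. Here $\dot c(op)$ is the point contention of the operation $op$ and $\tilde c(op)$ is its overlapping-interval contention. Ko conjectured that a lock-free implementation with amortized cost $O(\dot c(op)^2+\tilde c(op)+\log\log u)$ exists. The trie of Fatourou and Ruppert~\cite{FR} is wait-free and has no contention term, but it spends $\Theta(\log u)$ steps on each of the four operations, including \op{Search}.

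\medskip\noindent\textbf{Our contribution:}
Let $c$ be the maximum point contention in an execution.

\begin{theorem}\label{thm:main}
There is a deterministic, wait-free, linearizable implementation of a dynamic set from read, write and CAS in which \op{Search} takes $O(1)$ steps in the worst case, and each \op{Insert}, \op{Delete} or \op{Predecessor} operation $op$
\begin{enumerate}
\item[(a)] takes $O(\log\log u+\min\{c,\log^6N\})$ steps in the worst case, and
\item[(b)] has amortized cost $O(\log\log u+\dot c(op))$.
\end{enumerate}
\end{theorem}

Part (b) implies the conjecture. Part (a) bounds every individual operation, and its overhead stays polylogarithmic even when all processes are active. One might hope to remove the overhead altogether, but this is impossible.

\begin{theorem}\label{thm:lower}
Let $N\ge2$. Consider a deterministic linearizable implementation from read, write and CAS in which every \op{Insert}, \op{Delete} and \op{Predecessor} takes at most $t$ steps. Then $t\ge\frac12\log_3\min\{N,u-1\}$, for any word size. If words and addresses have $O(\log u)$ bits, then also $t=\Omega(\log\log u)$.
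\end{theorem}

Thus Theorem~\ref{thm:main}(a) is optimal up to a constant factor when $\log N=O((\log\log u)^{1/6})$. For $N\le u$, worst-case cost $(\log\log u)^{O(1)}$ is achievable if and only if $\log N\le(\log\log u)^{O(1)}$. We do not determine the correct exponent of $\log N$. When $\log^6N$ exceeds $\log u$, the trie of~\cite{FR} has the better worst-case bound for all operations other than \op{Search}.

\medskip\noindent\textbf{Techniques:}
We divide an execution into epochs, each with $O(c^2)$ operations. A large index in the style of van Emde Boas describes the set as it was at an earlier epoch boundary. The changes since then are kept in small immutable search trees. The index is laid out so that different keys can be brought up to date independently, and each operation does this for a constant number of keys. This is why the contention term is added to $\log\log u$ and does not multiply it.

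The main difficulty is the small tree. Many processes may wish to add keys at once, and none of them has time to read all the other keys. They can share the work of a parallel batch insertion, but a process cannot wait for the others to do their shares. We assign shares so that, for a batch of size $k$, fewer than $k/4$ processes can run out of work before the batch is finished. These processes repeat the procedure among themselves on a smaller batch. The larger batch catches up with them before it takes effect. Keys take effect only in whole batches, so \op{Search} can tell in $O(1)$ steps whether a pending update has happened.

Section~\ref{sec:model} gives the model and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:board} implements the small tree, which we call a board. Section~\ref{sec:trie} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

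\section{Model}\label{sec:model}

Processes $1,\dots,N$ communicate through shared words that support read, write and CAS. The instruction CAS$(z,a,b)$ changes $z$ to $b$ if its value is $a$, and returns whether its value was $a$. A \emph{step} is one access to a shared word. As in~\cite{Ko}, local computation is not counted. Processes may be delayed arbitrarily or may crash.

An implementation is \emph{linearizable}~\cite{HW} if operations appear to take effect at single points within their intervals. It is \emph{wait-free} if each operation ends after finitely many of its own steps. The \emph{point contention} $\dot c(op)$ is the largest number of operations, other than searches, that are active simultaneously during $op$. Amortized costs are valid if their sum bounds the number of steps in every finite execution. Inside asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$.

A word holds a key, a counter or a pointer. Words of $O(\log(uNM))$ bits suffice for executions with $M$ operations. Each process allocates from its own supply of unused words, which initially hold $\bot$. Creating an empty array therefore takes no steps, and a pointer to a new record differs from all earlier pointers. The algorithm also consults a fixed table of size $N^{O(1)}$, which depends only on $N$. We prove that the table exists by a counting argument (Lemma~\ref{lem:disp}). It can be found by exhaustive search, but we do not give an efficient construction. Memory reclamation is not treated here.

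\section{Related Work}\label{sec:related}

The closest results are the tries of Ko~\cite{Ko} and of Fatourou and Ruppert~\cite{FR}. From~\cite{Ko} we take the idea of a per-key pointer to the latest, possibly pending, update. Our updates also store the neighbours of their keys, much as Ko's deletions store the results of embedded predecessor queries.

The SkipTrie of Oshman and Shavit~\cite{OS} has doubly logarithmic dependence on $u$. It is randomized and uses DCSS, and its bounds are expected, amortized and linear in a measure of contention. Concurrent van Emde Boas arrays have been studied by Ku{\l}akowski~\cite{Kul} and, in lock-free form, by Guo and Suda~\cite{GS}. We know of no bounds for them comparable to Theorem~\ref{thm:main}.

Binary search on prefix lengths is due to van Emde Boas~\cite{vEB} and Willard~\cite{Wil}. Storing information only at the lengths that a binary search probes appears in IP lookup~\cite{WVTP}, and related ideas appear in z-fast tries~\cite{BBV}. Our index is a variant of these structures.

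Propagating information up a tree with two CAS attempts per node goes back to Afek, Dauber and Touitou~\cite{ADT} and to Jayanti's $f$-arrays~\cite{Jay02}. We use the form with immutable versions from~\cite{FR}. The same technique gives fetch-and-increment objects~\cite{ERW} and queues~\cite{NR} with polylogarithmic step complexity, and our ticket counter follows those constructions.

Sharing tasks among unreliable processes is the Write-All problem~\cite{KS,ABGG}. Chlebus and Kowalski~\cite{CK} used dispersers for it. That literature bounds total work, whereas we need to bound the work of each process and the number of processes that leave early. Running concurrent operations as parallel batches is known as implicit batching~\cite{Agr}; there, operations wait for their batch. Our batch insertion uses split and join as in~\cite{BFS}, and catching up with later updates is familiar from global rebuilding~\cite{Ove}. Finally, Theorem~\ref{thm:lower} applies Jayanti's wakeup argument~\cite{Jay98} and the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup~\cite{PT}.

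\section{Boards}\label{sec:board}

\subsection{Specification}

An \emph{item} is a pair consisting of a key and a nonnegative integer, its \emph{version}. It is \emph{live} if its version is zero or odd. An \emph{entry} is a record that contains three items and is used with only one board.

For a set $V$ of entries, $\f{Tree}(V)$ denotes an immutable AVL tree that contains, for each key occurring in $V$, the item of largest version. Each node stores the numbers of items and of live items in its subtree. Finding a key, the $j$th item, or the nearest live key on either side of a value takes logarithmically many steps. So do insertion, split and join, using path copying.

\begin{theorem}\label{thm:board}
There is an object, called a \emph{board}, that maintains a set $V$ of entries. The set is initially empty, only grows, and contains only entries passed to \op{Publish}. The board may become \emph{sealed} once \op{Seal} has been invoked, and then $V$ never changes again. Suppose the calls to \op{Publish} in an execution use distinct identifiers from $\{1,\dots,n\}$, where $n\le160N^2$ need not be known. Then:
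\begin{itemize}
\item \op{Read}$()$ atomically returns $\f{Tree}(V)$ in $O(1)$ steps.
\item \op{Visible}$(\eta)$ takes $O(1)$ steps. If it returns true, then $\eta\in V$ at its end. If it returns false, then $\eta\notin V$ at its start.
\item \op{Publish}$(\eta,\f{id})$ takes $O(\log^6n)$ steps. At its end, $\eta\in V$ or the board is sealed.
\item \op{Seal}$()$ takes $O(\log n)$ steps. At its end, the board is sealed.
\end{itemize}
\end{theorem}

We call the entries in $V$ \emph{visible}. The rest of this section proves the theorem.

\subsection{Building Blocks}

\subsubsection*{Snapshot arrays}

A \emph{refresh} of a word $R$ starts by reading $R$. It then builds a new record and tries to change $R$, by CAS, from the value it read to a pointer to that record. Each successful refresh starts after the previous successful refresh has ended.

\begin{lemma}[\cite{ADT,Jay02}]\label{lem:double}
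If a process refreshes $R$ twice, then some successful refresh of $R$ lies within the interval spanned by these two refreshes.
\end{lemma}
\begin{proof}
If both fail, a successful CAS occurs during each of them. The refresh that performs the second of these CAS steps starts after the first of them.
\end{proof}

A \emph{snapshot array} is an array $A$ whose words are the leaves of a fixed ordered binary tree, with $A[i]$ at depth $O(\log i)$. Each internal node points to an immutable \emph{view}. A view contains the views (or values) of the two children and the number of non-$\bot$ leaves below. The initial view is represented by $\bot$. A refresh of a node builds a new view from the current contents of its children. To \emph{propagate} $i$, a process refreshes each ancestor of $A[i]$ twice, from the bottom up. \op{Set}$(A,i,v)$ writes $v$ to $A[i]$ and propagates $i$, in $O(\log i)$ steps. \op{Snap}$(A)$ reads the view at the root, which we call a \emph{snapshot}.

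By Lemma~\ref{lem:double} and induction along the path from $A[i]$ to the root, the following holds. Successive snapshots show values that $A[i]$ held at nondecreasing times. After a propagation of $i$ has ended, that time is no earlier than the start of the propagation.

In a snapshot, the $j$th leaf that is $\bot$, or the $j$th that is not, can be found in $O(\log i)$ steps, where $i$ is its index.

\subsubsection*{Jobs}

\begin{lemma}\label{lem:disp}
For all positive integers $I,U,\lambda$, there are sets $\Gamma_{U,\lambda}(i)\subseteq\{1,\dots,U\}$, for $1\le i\le I$, of size at most $\lambda+\lceil2\log_2(i+1)\rceil$, such that the sets of any $\lceil U/\lambda\rceil$ distinct indices cover more than $U/2$ elements.
\end{lemma}
\begin{proof}
Let $a=\lceil U/\lambda\rceil$. Form the $i$th set from $\lambda+\lceil2\log_2(i+1)\rceil$ independent uniform samples. Fix a set $A$ of $a$ indices and a set $Y$ of at most $U/2$ elements. All samples for $A$ lie in $Y$ with probability at most $2^{-U}\prod_{i\in A}(i+1)^{-2}$. The sum over all $Y$ and $A$ is at most $(\sum_{i\ge1}(i+1)^{-2})^a<1$.
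\end{proof}

We fix such sets for $I=160N^2$ and for the polynomially many values of $U$ and $\lambda$ that arise.

A \emph{job} is a sequence of phases, each consisting of numbered tasks. A task may be run once every task of the earlier phases has been completed by some process. Running a task repeatedly or concurrently must be harmless. Each phase has a snapshot array $\f{done}$, in which tasks are \emph{marked} using \op{Set}, and an array $\f{todo}$. A set of unmarked tasks is represented by a snapshot of $\f{done}$. Each job has a parameter $\lambda$.

\begin{code}
\Function{Help}{$J,\f{id}$}
\For{each phase of $J$, in order}
 \State $r\gets0$; $Y\gets$ all tasks of the phase
 \While{$Y\ne\emptyset$}
  \For{$g\in\Gamma_{|Y|,\lambda}(\f{id})$} run the $g$th task of $Y$ and mark it \EndFor
  \State $Z\gets$ the tasks unmarked in \op{Snap}$(\f{done})$\label{ln:Z}
  \If{$|Z|\ge|Y|/2$} \Return false \EndIf
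  \State $r\gets r+1$; CAS$(\f{todo}[r],\bot,Z)$; $Y\gets\f{todo}[r]$
 \EndWhile
\EndFor
\State \Return true
\EndFunction
\end{code}

\begin{lemma}\label{lem:help}
If $J$ has $m$ tasks in total, then \op{Help}$(J,\f{id})$ returns false for fewer than $2m/\lambda$ identifiers. A call performs $O(\log m)$ iterations per phase, and it moves past a phase only when all tasks of that phase have been completed.
\end{lemma}
\begin{proof}
All calls use the same set $Y$ in the same iteration of a phase, and $|Y|$ at least halves from one iteration to the next. Tasks outside $Y$ are already marked. This gives the second sentence.

Suppose $\lceil|Y|/\lambda\rceil$ identifiers fail in the same iteration. Consider the last of their snapshots on line~\ref{ln:Z}. By Lemma~\ref{lem:disp}, more than half of $Y$ is marked in it, so that call does not fail. Hence fewer than $|Y|/\lambda$ identifiers fail in the iteration. Summing over iterations and phases gives the bound.
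\end{proof}

\subsection{High-Level Algorithm Description}

The board has a stack of \emph{sessions}. Each session has a snapshot array, its \emph{room}, in which calls to \op{Publish} leave their entries. At the bottom is a permanent \emph{root session}, whose room every call enters. Any other session starts from the current tree and from a snapshot of its parent's room, and it merges the two by a job.

A call that fails to finish this job enters the session's own room, and is served one level higher in the stack. The entries of such calls may become visible first. So, before a session can replace the current tree by its own, it must merge these entries too. It does this by a second job, which is less than a quarter of the size of the first. Calls that fail the second job cause a third, and so on. When none are left, the session's tree is installed. The session is then removed from the stack, together with everything above it.

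\subsection{Detailed Algorithm and Pseudocode}

A board consists of a flag $\f{stop}$ and a word $R$. The word $R$ points to an immutable record $(\f{tree},\f{stack},\f{sealed})$. Initially the tree is empty, the stack holds only the root session, and both flags are false. A session has fields $\f{depth}$, $\f{room}$, $\f{first}$ (a job) and $\f{result}$ (initially $\bot$). The stack is an array indexed by depth, so testing whether it contains a given session takes $O(1)$ steps. Each entry has a field $\f{tag}$, initially $\bot$.

Let $\tau$ be a session, $T$ a tree, and $B$ a snapshot with $k\ge1$ non-$\bot$ leaves, each holding an entry. The job \op{Merge}$(\tau,T,B)$ has \emph{batch} $B$ and \emph{size} $k$. It has words $\f{output}$ and $\f{next}$, initially $\bot$, and a snapshot array $\f{late}$. Its phases are as follows.
\begin{enumerate}
\item In the first phase, task $j\le k$ finds the $j$th entry $\eta$ of $B$, calls \op{Tag}$(\eta,\tau)$, and copies the three items of $\eta$ to an array.
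\item The next $\lceil\log_23k\rceil$ phases merge sort the items by key and then by version. A task places one item, using binary search in the run with which its own run is being merged. Ties favour the left run. Let $x_1\le\dots\le x_{3k}$ be the resulting keys, and let $x_{3k+1}=\infty$.
\item The next phase builds $3k+1$ trees, one per task. Tree $0$ is the part of $T$ below $x_1$. For $j\ge1$, tree $j$ is empty if $x_j=x_{j+1}$. Otherwise it is the part of $T$ in $[x_j,x_{j+1})$ with item $j$ inserted, keeping the larger version if $x_j$ was already present.
\item The last $\lceil\log_2(3k+1)\rceil$ phases join adjacent trees in pairs. The single task of the final phase stores its tree in $\f{output}$.
\end{enumerate}
Every result is stored in its own word by a CAS from $\bot$, so repeated runs are harmless. If $T=\f{Tree}(V')$, the output is $\f{Tree}(V'\cup B)$. There are $m=O(k\log k)$ tasks, and we set $\lambda=\lceil8m/k\rceil=O(\log k)$. Creating a job takes $O(1)$ steps.

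\begin{code}
\Function{Refresh}{}
\State $\f{old}\gets R$; $(T,\f{stack},\f{sealed})\gets$ a copy of $\f{old}$
\If{$\f{sealed}$} \Return \EndIf
\If{$\f{stop}$} $\f{sealed}\gets$ true
\Else
 \State scan $\f{stack}$ upwards for a session $\tau$ with $\tau.\f{result}\ne\bot$
 \If{one is found} $T\gets\tau.\f{result}$; remove $\tau$ and all sessions above it\label{ln:install} \EndIf
 \State $\sigma\gets$ top of $\f{stack}$; $B\gets\op{Snap}(\sigma.\f{room})$
 \If{$B$ is nonempty} push a new session $\pi$ with $\pi.\f{first}=\op{Merge}(\pi,T,B)$ \EndIf
\EndIf
\State CAS$(R,\f{old},\text{new record }(T,\f{stack},\f{sealed}))$
\EndFunction
\Statex
\Function{Work}{$\tau,\eta,\f{id}$}
\State $J\gets\tau.\f{first}$
\Loop
 \If{\op{Help}$(J,\f{id})=$ false}
  \State \op{Set}$(J.\f{late},\f{id},\eta)$
  \If{$J.\f{output}=\bot$} \op{Set}$(\tau.\f{room},\f{id},\eta)$; \Return \op{Admitted}\label{ln:admit} \EndIf
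 \EndIf
 \State $B\gets\op{Snap}(J.\f{late})$\label{ln:late}
 \If{$B$ is empty} CAS$(J.\f{next},\bot,\op{End})$
 \Else\ CAS$(J.\f{next},\bot,\op{Merge}(\tau,J.\f{output},B))$ \EndIf
 \If{$J.\f{next}=\op{End}$} $\tau.\f{result}\gets J.\f{output}$; \Return \op{Finished} \EndIf
 \State $J\gets J.\f{next}$
\EndLoop
\EndFunction
\Statex
\Function{Publish}{$\eta,\f{id}$}
\State $\sigma\gets$ the root session; \op{Set}$(\sigma.\f{room},\f{id},\eta)$
\Loop
 \State \op{Refresh}; \op{Refresh}; $\f{st}\gets R$\label{ln:st}
 \If{$\f{st}.\f{sealed}$ or \op{Visible}$(\eta)$} \Return\label{ln:ret} \EndIf
 \State $\tau\gets$ the session just above $\sigma$ in $\f{st}.\f{stack}$\label{ln:child}
 \If{\op{Work}$(\tau,\eta,\f{id})=\op{Admitted}$} $\sigma\gets\tau$ \EndIf
\EndLoop
\EndFunction
\Statex
\Function{Tag}{$\eta,\tau$}
\Loop
 \State $\pi\gets\eta.\f{tag}$; $\f{stack}\gets R.\f{stack}$
 \If{$\tau\notin\f{stack}$} \Return \EndIf
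 \If{$\pi\ne\bot$ and ($\pi\notin\f{stack}$ or $\pi.\f{depth}\ge\tau.\f{depth}$)} \Return\label{ln:tagret} \EndIf
 \State CAS$(\eta.\f{tag},\pi,\tau)$
\EndLoop
\EndFunction
\Statex
\Function{Visible}{$\eta$}
\State $\pi\gets\eta.\f{tag}$; \Return ($\pi\ne\bot$ and $\pi\notin R.\f{stack}$)
\EndFunction
\end{code}

\op{Read} returns $R.\f{tree}$. \op{Seal} sets $\f{stop}$ and calls \op{Refresh} twice.

\subsection{Proof of Correctness}

We consider only sessions pushed by a successful refresh. The \emph{parent} of a session is the one just below it. A session leaves the stack no later than its ancestors and never returns. A session $\tau$ is \emph{installed} when a refresh that chose it on line~\ref{ln:install} succeeds. The jobs of $\tau$ are those reached from $\tau.\f{first}$ along $\f{next}$ pointers. A call is \emph{admitted} to $\tau$ if it passes the test on line~\ref{ln:admit}.

\begin{lemma}\label{lem:depth}
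Each session has $O(\log n)$ jobs, and the stack has depth $O(\log n)$.
\end{lemma}
\begin{proof}
Every job has size between $1$ and $n$. By Lemma~\ref{lem:help} and the choice of $\lambda$, fewer than $k/4$ identifiers ever appear in the $\f{late}$ array of a job of size $k$. So the next job has size less than $k/4$. Each identifier in the room of a non-root session appears in one of its $\f{late}$ arrays. If its first job has size $k$, the first job of any child therefore has size less than $k/4+k/16+\dots=k/3$.
\end{proof}

Fix an execution and a non-root session $\tau$. Let $\f{load}(\tau)$ be the set of entries in the batches of its jobs. Let $\f{adm}(\tau)$ be the set of entries of calls admitted to it. We define $V$ as follows. Initially it is empty. Let $\f{base}(\tau)$ be its value just after the step that pushes $\tau$. When $\tau$ is installed, $V$ becomes $\f{base}(\tau)\cup\f{load}(\tau)$. By induction, $R.\f{tree}=\f{Tree}(V)$ at all times.

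\begin{lemma}\label{lem:grow}
The set $V$ only grows. Once $\tau$ has left the stack, $\f{load}(\tau)\cup\f{adm}(\tau)\subseteq V$.
\end{lemma}
\begin{proof}
We use two facts:
\begin{align}
\f{adm}(\tau)&\subseteq\f{load}(\tau)&&\text{if $\tau$ is ever installed,}\label{eq:f1}\\
\f{load}(\tau)\cup\f{adm}(\tau)&\subseteq\f{adm}(\sigma)&&\text{if $\sigma$ is a non-root proper ancestor of $\tau$.}\label{eq:f2}
\end{align}
For \eqref{eq:f1}, a call admitted during job $J$ completes its \op{Set} on $J.\f{late}$ while $J.\f{output}=\bot$. Every snapshot on line~\ref{ln:late} is taken after $J.\f{output}$ is set, so it contains this entry. If $\tau$ is installed, then $J.\f{next}$ was set from such a snapshot.

For \eqref{eq:f2}, every entry on the left belongs to a call that entered the room of the parent of $\tau$. A call moves from a session only to a child, and only by being admitted to it. So that call was admitted to every non-root proper ancestor of $\tau$.

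We claim that $V\subseteq\f{base}(\tau)\cup\f{adm}(\tau)$ while $\tau$ is on the stack. This holds when $\tau$ is pushed. While $\tau$ remains, $V$ changes only when a proper descendant $\pi$ is installed. Then $\f{base}(\pi)$ is an earlier value of $V$ to which the claim applies, and $\f{load}(\pi)\subseteq\f{adm}(\tau)$ by \eqref{eq:f2}. This proves the claim. With \eqref{eq:f1}, it shows that installing $\tau$ removes nothing from $V$.

Finally, $\tau$ leaves the stack when it or a non-root proper ancestor is installed. The second statement follows from \eqref{eq:f1} in the first case, and from \eqref{eq:f2} and \eqref{eq:f1} in the second.
\end{proof}

\begin{lemma}\label{lem:tag}
At all times, $\eta\in V$ if and only if $\eta.\f{tag}$ is a session that has left the stack. \op{Tag} takes $O(\log n)$ steps.
\end{lemma}
\begin{proof}
A tag $\pi\ne\bot$ is replaced only by a session that was seen above $\pi$ in the same stack, and hence by a proper descendant. The tag changes during each iteration of \op{Tag} that does not return. So Lemma~\ref{lem:depth} gives the step bound. Also, once the tag is a session that has left the stack, this remains so.

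If $\eta.\f{tag}=\tau$, then $\eta\in\f{load}(\tau)$, and Lemma~\ref{lem:grow} gives one direction. Conversely, suppose $\eta$ enters $V$ when $\tau$ is installed. Then $\eta\in\f{load}(\tau)$, so some call \op{Tag}$(\eta,\tau)$ was completed while $\tau$ was on the stack. That call returned on line~\ref{ln:tagret}. The tag it read had already left the stack, or was $\tau$, or was a descendant of $\tau$. That session and all its descendants are off the stack once $\tau$ is installed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
The board is sealed when $R.\f{sealed}$ is true, and then $R$ never changes. \op{Refresh} takes $O(\log n)$ steps. The claims about \op{Read} and \op{Seal} follow, using Lemma~\ref{lem:double}.

If \op{Visible} returns true, Lemma~\ref{lem:tag} gives $\eta\in V$. If it returns false, then at the moment it read the tag, that tag was $\bot$ or was on the stack. So $\eta\notin V$ at that moment.

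Consider a call to \op{Publish} that has just entered the room of $\sigma$, and suppose it does not find the board sealed. By Lemma~\ref{lem:double}, a successful refresh starts after this entry and ends before the next read on line~\ref{ln:st}. This refresh and all later successful ones find $\eta$ in $\sigma.\f{room}$ if they look there. If the call reaches line~\ref{ln:child}, then $\eta\notin V$ when $\f{st}$ was read. By Lemma~\ref{lem:grow}, $\sigma$ is in $\f{st}.\f{stack}$. Since its room is nonempty, it has a child there. So line~\ref{ln:child} is well defined.

The call invokes \op{Work} at most twice with this value of $\sigma$. Indeed, if the first invocation returns \op{Finished}, its session is off the stack after the next two refreshes. The session of the second invocation was pushed later, so its load contains $\eta$. If this invocation also returns \op{Finished}, its session is off the stack after two more refreshes. Then $\eta\in V$ by Lemma~\ref{lem:grow}, and the call returns on line~\ref{ln:ret}.

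All trees have at most $3n$ items, so running and marking a task takes $O(\log n)$ steps. \op{Help} goes through $O(\log n)$ phases, with $O(\log n)$ iterations per phase and $O(\log n)$ tasks per iteration. It therefore takes $O(\log^4n)$ steps. By Lemma~\ref{lem:depth}, \op{Work} takes $O(\log^5n)$ steps and \op{Publish} takes $O(\log^6n)$.
\end{proof}

\section{Wait-free van Emde Boas Trie}\label{sec:trie}

Let $\ell=\lceil\log_2(u+2)\rceil$. We add $1$ to every key and regard keys as $\ell$-bit strings. All sets in this section contain the two \emph{sentinels} $0$ and $2^\ell-1$. The \emph{neighbours} of a non-sentinel key $y$ in a set $A$ are the largest element of $A$ below $y$ and the smallest element above $y$. A \emph{gap} of $A$ is a pair $(a,b)$ of consecutive elements. We write $y|i$ for the first $i$ bits of $y$, and $\lcp(a,b)$ for the length of the longest common prefix of $a$ and $b$.

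\subsection{High-Level Algorithm Description}

Epochs are numbered from $1$. Let $S_e$ be the set when epoch $e$ begins, and let $S_0=S_1$. Each epoch has a board, and an update takes effect when its entry becomes visible there. During epoch $e$, a query first finds the neighbours of its key in $S_{e-1}$, using the index. It corrects them to neighbours in $S_e$, using the final tree of the previous board. It corrects them once more using the current board.

Epoch $e$ also has a list of tasks. Some tasks bring the index from $S_{e-1}$ to $S_e$. The others complete requests that were waiting when the epoch was created, which makes the algorithm wait-free. The epoch ends once its tasks are done. Each visit to an epoch is responsible for six tasks, and its own request adds at most three items to the board. This keeps epochs short.

\subsection{The Sequential Components}

The \emph{index} has cells $\f{prev}[x]$ and $\f{succ}[x]$ for each $\ell$-bit string $x$. It has cells $\f{min}[p]$ and $\f{max}[p]$ for each string $p$ of length at most $\ell$. These are $O(u)$ cells in all.

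The \emph{binary search for} $d\in\{0,\dots,\ell\}$ starts with $(\f{lo},\f{hi})=(0,\ell+1)$. While $\f{hi}-\f{lo}>1$, it \emph{probes} $i=\lfloor(\f{lo}+\f{hi})/2\rfloor$, and sets $\f{lo}\gets i$ if $i\le d$ and $\f{hi}\gets i$ otherwise. If some binary search reaches $(\f{lo},\f{hi})$, then so does the search for every $d$ with $\f{lo}\le d<\f{hi}$.

To \emph{register} a gap $(a,b)$, let $d=\lcp(a,b)$ and make these $O(\log\ell)$ assignments:
\begin{itemize}
\item $\f{succ}[a]\gets b$ and $\f{prev}[b]\gets a$;
\item $\f{max}[a|i]\gets a$ and $\f{min}[b|i]\gets b$, for each probe $i>d$ of the binary search for $d$.
\end{itemize}
The index \emph{represents} $A$ if three conditions hold. The cells of every gap of $A$ hold the values above. All other $\f{prev}$ and $\f{succ}$ cells hold $\bot$. Every $\f{min}[p]$ and $\f{max}[p]$ holds $\bot$ or a key with prefix $p$, which need not be in $A$. Membership in $A$ can then be tested with two reads.

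\begin{lemma}\label{lem:locate}
If the index represents $A$, the neighbours of $y$ in $A$ can be found with $O(\log\ell)$ reads.
\end{lemma}
\begin{proof}
If $y\in A$, read $\f{prev}[y]$ and $\f{succ}[y]$. Otherwise let $h=\max_{z\in A}\lcp(y,z)$. We carry out the binary search for $h$, maintaining a key $z\in A$ with prefix $y|\f{lo}$. Initially $z=0$. At probe $i$, let $p=y|i$ and read $\f{min}[p]$ and $\f{max}[p]$. Those that belong to $A$ are called \emph{candidates}. If there is one, it becomes the new $z$. We decide that $i\le h$ if and only if $z$ now has prefix $p$.

A positive decision is clearly right. So suppose that $i\le h$ and the old $z$ does not have prefix $p$. By symmetry, assume that $z$ is smaller than the strings with prefix $p$. Let $b'$ be the least element of $A$ with prefix $p$, and let $(a',b')$ be a gap. Since $z\le a'<b'$, we have $\f{lo}\le\lcp(a',b')<i$. The binary search for $\lcp(a',b')$ therefore reaches $(\f{lo},\f{hi})$ and probes $i$. Hence $\f{min}[p]=b'$ is a candidate, and the decision is again right.

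Now let $(a,b)$ be the gap with $a<y<b$, and let $d=\lcp(a,b)$. The key $y$ shares $d+1$ bits with $a$ or with $b$, so $d<h=\max\{\lcp(y,a),\lcp(y,b)\}$. The searches for $d$ and $h$ separate at a common probe $i$ with $d<i\le h$. There $y|i$ equals $a|i$ or $b|i$, so $a$ or $b$ is a candidate. Reading $\f{prev}$ and $\f{succ}$ for every candidate reveals $(a,b)$.
\end{proof}

To \emph{repair} a non-sentinel key $x$ for a set $B$, let $a,b$ be its neighbours in $B$. If $x\in B$, register $(a,x)$ and $(x,b)$. Otherwise, register $(a,b)$ and assign $\bot$ to $\f{prev}[x]$ and $\f{succ}[x]$.

\begin{lemma}\label{lem:repair}
Suppose the index represents $A$, and $X$ is a set of non-sentinel keys that contains the symmetric difference $A\triangle B$. The repairs of the keys in $X$ for $B$ never assign different values to the same cell. After all their assignments have been made, in any order, the index represents $B$.
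\end{lemma}
\begin{proof}
The value assigned to a cell is determined by $B$. For example, $\f{max}[p]$ can only be assigned the largest element of $B$ with prefix $p$. The cells of a gap common to $A$ and $B$ already hold these values, and so keep them. For any other gap $(a,b)$ of $B$, the interval $[a,b]$ contains a key of $A\triangle B$, whose repair registers the gap. The $\f{prev}$ and $\f{succ}$ cells of each key in $A\setminus B$ are cleared by its repair.
\end{proof}

A tree $T$ of items \emph{describes $B$ relative to $A$} if two conditions hold. First, a key in $T$ belongs to $B$ if and only if its item is live. Second, every key of $A\triangle B$ is in $T$ with a positive version, and its neighbours in $A$ are in $T$.

\begin{lemma}\label{lem:adjust}
Suppose $T$ describes $B$ relative to $A$. Given the neighbours of $y$ in $A$, its neighbours in $B$ can be found with $O(1)$ searches in $T$.
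\end{lemma}
\begin{proof}
Let $a$ and $z$ be the left neighbours of $y$ in $A$ and $B$, respectively. Consider the largest live key of $T$ below $y$, if there is one. Consider also $a$, if it is not in $T$. Both lie in $B$ and are below $y$, so it suffices to show that one of them is $z$.

This is clear if $z$ is in $T$. Otherwise $z\in A$. If $z\ne a$, the next element $z'$ of $A$ after $z$ satisfies $z<z'\le a<y$, so $z'\in A\setminus B$. Then its neighbour $z$ is in $T$, a contradiction. The right neighbour is symmetric.
\end{proof}

\subsection{Detailed Algorithm and Pseudocode}

\subsubsection*{Slots and tickets}

Let $L=\lceil(1+\log_2N)^6\rceil$. Each operation other than \op{Search} begins by acquiring a \emph{slot}. It tries slots $1,\dots,L$ in order, each with one CAS from free to taken. If all attempts fail, process $i$ uses the private slot $L+i$. The operation frees its slot as its last step.

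A \emph{ticket counter} is a snapshot array of integers indexed by slots, with $\bot$ read as $0$, whose views store sums. The views at the root are numbered consecutively. A process records a root view in a history array before trying to replace it.

To take a ticket, the holder of slot $s$ increments leaf $s$ using \op{Set}. By binary search in the history, it finds the first root view that shows this increment. Let $\Sigma$ be the total of the preceding root view, and let $\Delta$ be the difference between the sums of leaves $1,\dots,s$ in the two views. Its ticket is $\Sigma+\Delta$. We say that the ticket is \emph{issued} when the later view is installed.

An increment reaches the root before the next increment of the same leaf begins. So each leaf grows by at most one between consecutive root views. Hence the tickets are $1,2,3,\dots$, issued in this order, each during the call that receives it. If $n$ tickets are issued, there are at most $2n+1$ root views, and a call takes $O(\log s\log n)$ steps.

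\subsubsection*{Records, requests and epochs}

For each key $x$, the word $\f{latest}[x]$ points to an \emph{update record}. It has immutable fields $\f{key}$ and $\f{version}$, and a word $\f{entry}$. Odd versions are insertions and even versions are deletions. The initial record has version $0$ and $\f{entry}=\op{Done}$. New records have $\f{entry}=\bot$. Every entry stores its epoch, and \op{Visible} and \op{Publish} are applied to the board of that epoch. A record is \emph{committed} if it is initial or some entry created for it is visible. We define $S$ to consist of the sentinels and the keys whose largest committed version is odd.

There are two kinds of \emph{request}. A \emph{commit request} names a record, and is \emph{finished} when that record is committed. A \emph{query request} names a key, and is finished when its field $\f{answer}$ is no longer $\bot$. Requests are posted in a snapshot array $\f{Announce}$, indexed by slots. To \emph{withdraw} request $q$ from slot $s$, a process performs CAS$(\f{Announce}[s],q,\bot)$ and then propagates $s$.

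The word $\f{Epoch}$ points to the current epoch. An epoch $E$ consists of its number $e$, the final tree $E.\f{old}$ of the previous board, a snapshot $H_e$ of $\f{Announce}$, a board, a ticket counter, and a snapshot array $E.\f{done}$. In epoch $1$, the tree and the snapshot are empty.

Each index cell points to an immutable triple $(\f{stamp},\f{value},\f{before})$. Initially all stamps are $0$ and the values represent $S_0$. Code running for epoch $e$ accesses a cell as follows.
\begin{itemize}
\item A read returns $\f{value}$ if $\f{stamp}<e$, returns $\f{before}$ if $\f{stamp}=e$, and \emph{aborts} if $\f{stamp}>e$.
\item To assign $v$, it reads the triple. If $\f{stamp}<e$, it makes one CAS attempt to replace the triple by $(e,v,\f{value})$.
\end{itemize}
An abort ends the enclosing index task or call to \op{Attempt}, both defined below, and the caller continues. \op{Neighbours}$(E,y)$ applies Lemma~\ref{lem:locate} using these reads, and then applies Lemma~\ref{lem:adjust} with $E.\f{old}$.

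Epoch $e$ has $m_e$ numbered tasks, which are marked in $E.\f{done}$.
\begin{itemize}
\item There is an \emph{index task} for each item $(x,v)$ of $E.\f{old}$. It does nothing if $v=0$. Otherwise it calls \op{Neighbours}$(E,x)$ and repairs $x$, treating $x$ as present if and only if $v$ is odd.
\item There is a \emph{request task} for each request $q$ in $H_e$. Run with identifier $\f{id}$, it calls \op{Attempt}$(q,E,\f{id})$, and then withdraws $q$ if $q$ is finished.
\end{itemize}

In the code, $s$ is the caller's slot. Whether a commit request is finished is tested by \op{Committed}. \op{Insert}$(x)$ is \op{Update}$(x,1)$ and \op{Delete}$(x)$ is \op{Update}$(x,0)$.

\begin{code}
\Function{Committed}{$\rho$}
\State $\eta\gets\rho.\f{entry}$; \Return ($\eta=\op{Done}$ or ($\eta\ne\bot$ and \op{Visible}$(\eta)$))
\EndFunction
\Statex
\Function{Search}{$x$}
\State $\rho\gets\f{latest}[x]$; $v\gets\rho.\f{version}$
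\If{not \op{Committed}$(\rho)$} $v\gets v-1$ \EndIf
\State \Return ($v$ is odd)
\EndFunction
\Statex
\Function{Update}{$x,\beta$}
\State $\rho\gets\f{latest}[x]$; \op{Commit}$(\rho)$
\If{$\rho.\f{version}\bmod2=\beta$} \Return false\label{ln:noop} \EndIf
\State $\f{ok}\gets$ CAS$(\f{latest}[x],\rho,\text{new record for $x$ with version }\rho.\f{version}+1)$\label{ln:latest}
\State \op{Commit}$(\f{latest}[x])$; \Return $\f{ok}$
\EndFunction
\Statex
\Function{Commit}{$\rho$}
\State \op{Perform}(new commit request for $\rho$); $\rho.\f{entry}\gets\op{Done}$
\EndFunction
\Statex
\Function{Predecessor}{$y$}
\State $q\gets$ new query request for $y$; \op{Perform}$(q)$
\State \Return the left neighbour in $q.\f{answer}$ \Comment{the sentinel $0$ stands for $-1$}
\EndFunction
\Statex
\Function{Perform}{$q$}
\State \op{Set}$(\f{Announce},s,q)$
\While{$q$ is not finished} \op{Visit}$(q)$ \EndWhile
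\State withdraw $q$ from slot $s$
\EndFunction
\Statex
\Function{Visit}{$q$}
\State $E\gets\f{Epoch}$; $e\gets$ the number of $E$; $t\gets$ a ticket from the counter of $E$
\For{$j=1,\dots,6$ with $6(t-1)+j\le m_e$}
 \State run task $6(t-1)+j$ with identifier $8(t-1)+j$, and mark it
\EndFor
\If{\op{Snap}$(E.\f{done})$ shows an unmarked task}\label{ln:first}
 \State run the first such task with identifier $8t-1$, and mark it
\EndIf
\State \op{Attempt}$(q,E,8t)$
\If{\op{Snap}$(E.\f{done})$ shows no unmarked task}
 \State \op{Seal} the board of $E$; $T\gets$ \op{Read} of that board; $H\gets\op{Snap}(\f{Announce})$
 \State CAS$(\f{Epoch},E,\text{new epoch with number $e+1$, tree $T$ and snapshot $H$})$\label{ln:advance}
\EndIf
\EndFunction
\Statex
\Function{Attempt}{$q,E,\f{id}$}
\If{$q$ is a query request for $y$}
 \State $T\gets$ \op{Read} of the board of $E$\label{ln:read}
 \State apply Lemma~\ref{lem:adjust} with $T$ to \op{Neighbours}$(E,y)$, obtaining $(a,b)$
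 \State CAS$(q.\f{answer},\bot,(a,b))$; \Return
\EndIf
\State $\rho\gets$ the record named by $q$
\Loop
 \State $\eta\gets\rho.\f{entry}$
 \If{$\eta=\op{Done}$ or ($\eta\ne\bot$ and \op{Visible}$(\eta)$)} \Return\label{ln:vis} \EndIf
 \If{$\f{Epoch}\ne E$} abort\label{ln:check} \EndIf
 \If{$\eta\ne\bot$ and $\eta$ belongs to $E$} \op{Publish}$(\eta,\f{id})$; \Return \EndIf
 \State $(a,b)\gets\op{Neighbours}(E,\rho.\f{key})$
 \State $\eta'\gets$ new entry of $E$ with items $(\rho.\f{key},\rho.\f{version})$, $(a,0)$, $(b,0)$
 \State CAS$(\rho.\f{entry},\eta,\eta')$\label{ln:entry}
\EndLoop
\EndFunction
\end{code}

Each call to \op{Attempt} publishes at most once, so the identifiers used on a board are distinct. Lemma~\ref{lem:size} below shows that they never exceed $160N^2$.

\subsection{Linearizability}

A board is sealed before its epoch ends. So an entry can become visible only while its epoch is current.

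\begin{lemma}\label{lem:record}
At most one entry of each record ever becomes visible. If \op{Committed}$(\rho)$ returns true, then $\rho$ is committed at its end. If it returns false, then $\rho$ is not committed at its start.
\end{lemma}
\begin{proof}
We argue by induction on the execution. Only entries read from $\rho.\f{entry}$ are published. Suppose line~\ref{ln:entry}, run for epoch $E$, replaces an entry $\eta$. The two preceding tests show that $\eta$ belongs to an earlier epoch. That epoch ended before the visit began, and line~\ref{ln:vis} then found $\eta$ invisible. So $\eta$ never becomes visible.

The value \op{Done} is written only after $\rho$ is committed, and it is never replaced. Thus $\rho$ is committed exactly when $\rho.\f{entry}$ is \op{Done} or a visible entry, and a visible entry can be followed only by \op{Done}. The claims follow from Theorem~\ref{thm:board}.
\end{proof}

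A record of version $v+1$ is put in $\f{latest}[x]$ only after version $v$ is committed. Hence the versions of each key are committed in increasing order, at different steps.

\begin{lemma}\label{lem:tasks}
Before \op{Seal} is first invoked on the board of epoch $e$, every index task of that epoch has been run to completion without aborting, and every request in $H_e$ has been finished and withdrawn.
\end{lemma}
\begin{proof}
By then every task has been marked, so some run of it has ended. During that run, epoch $e$ was current and its board was unsealed. No stamp exceeded $e$, so the run did not abort. Any call to \op{Publish} in it ended with its entry visible. So any call to \op{Attempt} in it ended with its request finished.
\end{proof}

\begin{lemma}\label{lem:epoch}
The following hold for each epoch $E$, with number $e$.
\begin{enumerate}
\item[(a)] If \op{Neighbours}$(E,y)$ does not abort, it returns the neighbours of $y$ in $S_e$.
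\item[(b)] While $E$ is current, the tree of its board describes $S$ relative to $S_e$.
\item[(c)] When $E$ ends, the values in the index represent $S_e$. No triple with stamp $e$ is stored afterwards.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $e$. When $E$ begins, all stamps are less than $e$ and the values represent $S_{e-1}$. From then on, only stamps at least $e$ are stored, and the stamp of each cell strictly increases when the cell changes. So a read for epoch $e$ that does not abort returns the value that the cell had when $E$ began. By (b) for the previous epoch, or trivially if $e=1$, the tree $E.\f{old}$ describes $S_e$ relative to $S_{e-1}$. Lemmas~\ref{lem:locate} and~\ref{lem:adjust} give (a).

By Lemma~\ref{lem:record}, the visible entries of $E$ correspond exactly to the records committed since $E$ began. So a positive version in the tree is the largest committed version of its key. A key whose item in the tree has version $0$ belongs to $S_e$ by (a), and has not been updated since. Every key of $S_e\triangle S$ has a visible entry, which by (a) contains its neighbours in $S_e$. This proves (b).

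By (a), the assignments attempted by index tasks are those of Lemma~\ref{lem:repair} with $A=S_{e-1}$ and $B=S_e$. By Lemma~\ref{lem:tasks}, each is attempted while $E$ is current. After such an attempt the cell has stamp $e$, whether or not the CAS succeeded. It also has the intended value, since all assignments to it agree. So the index represents $S_e$ when $E$ ends. A later CAS for epoch $e$ is applied to one of these cells and expects a triple with stamp less than $e$, so it fails.
\end{proof}

\begin{lemma}\label{lem:lin}
The implementation is linearizable.
\end{lemma}
\begin{proof}
Consider a \op{Search} or \op{Update} whose first read of $\f{latest}[x]$ returns a record $\rho$ of version $v$. At this read, the largest committed version of $x$ is $v-1$ or $v$. A \op{Search} for which \op{Committed} returns false is linearized at the read, where that version is $v-1$. Any other \op{Search}, and any \op{Update} that returns on line~\ref{ln:noop}, is linearized just after the later of the read and the commitment of $\rho$. There the largest committed version is $v$.

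Now consider an \op{Update} that performs the CAS on line~\ref{ln:latest}. Version $v+1$ is put in $\f{latest}[x]$ after its first read and no later than this CAS. Its second call to \op{Commit} is for a version at least $v+1$. So version $v+1$ is committed after the operation starts and before it returns. If the CAS succeeded, we linearize the operation at this commitment, which makes the required change to $S$. We do so even if the operation never returns. If the CAS failed, we linearize it just afterwards, when the update has no effect. Each change to $S$ is thus due to exactly one operation. Records committed at the same step have different keys, so their order does not matter.

For \op{Predecessor}, consider the call to \op{Attempt} that sets $q.\f{answer}$, and let $E$ be its epoch. Take the earlier of its read on line~\ref{ln:read} and the end of $E$. The tree it read is the tree of the board at this point. By Lemmas~\ref{lem:epoch} and~\ref{lem:adjust}, the answer consists of the neighbours of $y$ in $S$ at this point. The point precedes the return of the operation. It also follows the posting of $q$: either the owner of $q$ found $E$ current after posting $q$, or $q$ was in the snapshot with which $E$ was created. We linearize the operation there.
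\end{proof}

\subsection{Worst-Case and Amortized Analysis}

\begin{lemma}\label{lem:slot}
An operation $op$ acquires a slot $s$ in $O(\min\{\dot c(op),L\})$ steps, and $\log^6s=O(\min\{\dot c(op),L\})$.
\end{lemma}
\begin{proof}
Let $\gamma=\dot c(op)$. Call the other operations that are active when $op$ begins \emph{old}. Call a slot \emph{clean} if no old operation ever holds it. Fewer than $\gamma$ slots are not clean.

At a time during $op$, let $f_0\le\gamma$ be the number of active operations that are not old. Let $f_j$ be the number of these that have failed on the $j$th clean slot. When $f_j$ increases, the holder of that slot is counted in $f_{j-1}$ but not in $f_j$, so then $f_j\le f_{j-1}-1$. By induction on $j$, we have $f_j\le\max\{\gamma-j,0\}$ throughout $op$. So $op$ fails on fewer than $\gamma$ clean slots, and on fewer than $2\gamma$ slots in all.

Hence either $s\le\min\{2\gamma,L\}$, or $L<2\gamma$ and $s\le L+N$. Both claims hold in each case.
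\end{proof}

\begin{lemma}\label{lem:visits}
The loop in \op{Attempt} has at most three iterations. \op{Perform} makes at most three visits. Each request belongs to at most one snapshot $H_e$.
\end{lemma}
\begin{proof}
The word $\rho.\f{entry}$ changes during each iteration that completes line~\ref{ln:entry}. So the value read in the second iteration was stored after $E$ began. A process that replaces this or a later value by CAS passes line~\ref{ln:check} after reading it, so it stores an entry of $E$ or of a later epoch. The third iteration therefore reads such an entry or \op{Done}, and it returns or aborts.

At the end of a visit, the request is finished or the visited epoch has ended. Indeed, if \op{Attempt} leaves the request unfinished, then it aborted or the board was sealed. In the first case the epoch has ended. In the second, all tasks are marked, so the visit reaches line~\ref{ln:advance}.

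Suppose the first visit is to epoch $e$ and $q$ is unfinished after three visits. Then epoch $e+2$ has ended. The snapshot $H_{e+2}$ was taken during epoch $e+1$, and hence after $q$ was posted. Only finished requests are withdrawn, so $q\in H_{e+2}$. This contradicts Lemma~\ref{lem:tasks}.

By the same lemma, a request in $H_e$ is withdrawn before $H_{e+1}$ is taken.
\end{proof}

Fix a finite execution. For epoch $e$, let $n_e$ be the number of tickets issued, and let $h_e=|H_e|$. Let $c_e$ be the largest number of visits to it that are in progress simultaneously. Define $W_e$ by adding $\dot c(op)$ once for each visit to epoch $e$ and once for each request in $H_e$, where $op$ is the operation that owns the visit or request. An operation makes at most two requests. The owners of the requests in $H_e$ were all active when that snapshot was taken. With Lemma~\ref{lem:visits}, this gives
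\begin{equation}\label{eq:W}
\sum_eW_e\le8\sum_{op}\dot c(op),\qquad c_e,h_e\le\min\{c,\sqrt{W_e}\}.
\end{equation}

\begin{lemma}\label{lem:size}
For every $e$, $m_e\le62c^2$ and $n_e\le20c^2$. Moreover, $\sum_e(m_e^{4/3}+n_e^{4/3})=O(\sum_eW_e)$.
\end{lemma}
\begin{proof}
Call a visit \emph{surplus} if its ticket exceeds $\lceil m_e/6\rceil$. Let $w_e$ be the number of surplus visits, and suppose $w_e>0$. Consider the moment when ticket $\lceil m_e/6\rceil$ is issued, or the start of the epoch if $m_e=0$. Each task not then shown as marked at the root of $E.\f{done}$ is one of the six tasks of a visit in progress. So there are at most $6c_e$ such tasks. Call a point \emph{critical} if it is the step at which one of them becomes marked at the root, the step that ends the epoch, or the end of the execution. There are at most $6c_e+2\le8c_e$ critical points.

Every surplus visit is in progress at a critical point. This is clear if it does not return. If it finds an unmarked task on line~\ref{ln:first}, that task becomes marked before it returns. Otherwise it reaches line~\ref{ln:advance}, so the epoch ends during the visit.

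Assign each surplus visit to one such point, and let $g_j\le c_e$ be the number assigned to the $j$th point. These $g_j$ visits each contribute at least $g_j$ to $W_e$, so $\sum_jg_j^2\le W_e$. By the Cauchy--Schwarz inequality and \eqref{eq:W},
\begin{equation}\label{eq:w}
w_e\le8c^2\qquad\text{and}\qquad w_e\le\sqrt{8c_eW_e}\le3W_e^{3/4}.
\end{equation}

An entry is replaced only by an entry of a later epoch or by \op{Done}. So at most one entry per record is published in epoch $e$. That record is named by a request in $H_e$ or by the request of a visit with a ticket. Hence $m_{e+1}\le3(n_e+h_e)+h_{e+1}$. We obtain
\begin{equation}\label{eq:rec}
n_e\le\frac{m_e}6+1+w_e,\qquad m_{e+1}\le\frac{m_e}2+3+3w_e+3h_e+h_{e+1}.
\end{equation}
Thus $m_{e+1}\le m_e/2+31c^2$. Since $m_1=0$, it follows that $m_e\le62c^2$ and $n_e\le20c^2$.

If $n_e\ge1$, and in particular if epoch $e+1$ exists, then $W_e\ge1$. So \eqref{eq:W}--\eqref{eq:rec} give
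\[
m_{e+1}\le m_e/2+O(W_e^{3/4}+W_{e+1}^{3/4}),\qquad n_e\le m_e/6+O(W_e^{3/4}).
\]
Let $\|\cdot\|$ denote the $4/3$-norm of a sequence. The triangle inequality gives $\|m\|\le\|m\|/2+O((\sum_eW_e)^{3/4})$. Hence $\|m\|$, and then $\|n\|$, are $O((\sum_eW_e)^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Linearizability is Lemma~\ref{lem:lin}. \op{Search} takes $O(1)$ steps by Theorem~\ref{thm:board}. Any other operation acquires a slot $s$, makes at most six visits, and takes $O(\log s)$ further steps.

Let $z_e=n_e+m_e$, and let $s_e$ be the largest slot occurring in $H_e$, or $1$ if there is none. A visit to epoch $e$ takes one ticket, runs at most seven tasks, makes one further call to \op{Attempt}, and seals at most once. The identifiers on its board are at most $8n_e$. By Theorem~\ref{thm:board} and Lemmas~\ref{lem:locate}, \ref{lem:adjust} and~\ref{lem:visits}, it takes
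\begin{equation}\label{eq:cost}
O(\log\ell+\log^2s+\log s_e+\log^6z_e)
\end{equation}
steps. A visit whose ticket has not been issued has taken only $O(\log s)$ steps.

By Lemma~\ref{lem:size} and $c\le N$, we have $\log^6z_e=O(\log^6c)=O(\min\{c,\log^6N\})$. Lemma~\ref{lem:slot} gives the same bound for acquiring a slot and for the terms that involve slots. This proves (a), and hence wait-freedom.

For (b), acquiring a slot and the first two terms of \eqref{eq:cost} cost $O(\log\log u+\dot c(op))$. Over all visits to an epoch with $n_e\ge1$, the last two terms sum to a constant multiple of
\[
n_e\log s_e+n_e\log^6z_e=O(z_e^{4/3}+\log^4s_e),
\]
where we used $\alpha\beta\le\alpha^{4/3}+\beta^4$. Lemma~\ref{lem:slot}, applied to the owner of the request in slot $s_e$, gives $\log^4s_e=O(W_e)$. By Lemma~\ref{lem:size} and \eqref{eq:W}, the total over all epochs is $O(\sum_{op}\dot c(op))$.
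\end{proof}

\section{Lower Bound}\label{sec:lower}

For the first bound in Theorem~\ref{thm:lower}, we observe that one deletion and one query per process solve the wakeup problem. We include a version of Jayanti's argument~\cite{Jay98} for our primitives.

For the second bound we use the following case of the theorem of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. Suppose a static cell-probe structure stores any set of $n=2^{\lfloor b/2\rfloor}$ integers of $b$ bits in $nb^{O(1)}$ words of $\Theta(b)$ bits. Then deterministic predecessor queries need $\Omega(\log b)$ probes in the worst case.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\min\{N,u-1\}$. Start from a configuration with $S=\{0,\dots,n-1\}$ and no active operations. Each of $n$ processes deletes a different key and then calls \op{Predecessor}$(n)$. We build an execution $\alpha$ in rounds, in each of which every unfinished process takes one step. It lasts at most $2t$ rounds.

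Consider the steps of a round that access a word $z$, and let $v$ be its value before the round. We first schedule the reads and the CAS steps that would not change $v$. Next come the other CAS steps. The first of these, the \emph{winner}, succeeds and the rest fail. The writes come last.

We define sets of processes $K_r(p)$ for each process $p$ and $K_r(z)$ for each word $z$. Let $K_0(p)=\{p\}$ and $K_0(z)=\emptyset$. For round $r$, let $G_r(z)$ be the union of $K_{r-1}(z)$ and, if there is a winner $p$ at $z$, the set $K_{r-1}(p)$.
\begin{itemize}
\item If $p$ reads $z$ or applies CAS to $z$, let $K_r(p)=K_{r-1}(p)\cup G_r(z)$. Otherwise let $K_r(p)=K_{r-1}(p)$.
\item If $p$ is the last process to write $z$ in the round, let $K_r(z)=K_{r-1}(p)$. If there is no write, let $K_r(z)=G_r(z)$.
\end{itemize}
All these sets have size at most $3^r$.

For a set $X$ of processes, let $\alpha_X$ follow the schedule of $\alpha$, except that $p$ takes its step in round $r$ only if $K_{r-1}(p)\subseteq X$. We claim that each process or word whose set $K_r$ lies in $X$ has the same state after round $r$ in $\alpha$ and $\alpha_X$.

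Assume this for round $r-1$. Every process that moves in round $r$ of $\alpha_X$ then issues the same instruction as in $\alpha$. If $G_r(z)\subseteq X$, the word $z$ starts the round with the same value, and its winner, if any, moves. So the reads and CAS steps on $z$ that are taken get the same responses and leave the same value. If $z$ is written in this round of $\alpha$ and $K_r(z)\subseteq X$, the last write is taken and determines its value. Writes have no response. This proves the claim.

The operation linearized last in $\alpha$ is a \op{Predecessor} that returns $-1$. Let $p$ be its process, and let $X=K_{2t}(p)$. By the claim, $p$ returns $-1$ in $\alpha_X$ too. Processes outside $X$ take no steps in $\alpha_X$, so their keys are not deleted. Hence $X$ contains all $n$ processes, and $3^{2t}\ge n$.

For the second bound we use the reduction noted in~\cite{PT}. Let $b=\lfloor\log_2(u-1)\rfloor$. We may assume that $t\le b$. Given a set $Y$ of $b$-bit integers, let process $1$ insert them, running alone. It changes at most $t|Y|$ words. Store their addresses and contents in a dictionary with $O(t|Y|)$ words and $O(1)$ probes per lookup~\cite{FKS}. The other words and the state of process $2$ do not depend on $Y$. So a solo \op{Predecessor}$(y+1)$ by process $2$ can be simulated with $O(t)$ probes, remembering its own changes to memory locally. The cited theorem gives $t=\Omega(\log b)$.
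\end{proof}

\section{Conclusion}

We have given a deterministic wait-free set with constant-time \op{Search}, whose other operations take the sequential $O(\log\log u)$ steps plus an additive term. That term is at most linear in the contention and at most polylogarithmic in the number of processes. Each query computes both neighbours of its key, so \op{Successor} has the same bounds.

For $N\le u$, the natural candidate for the exact worst-case complexity is $\Theta(\log\log u+\log N)$. We have proved its lower bound, but our upper bound has $\log^6N$ in place of $\log N$. The exponent arises in Theorem~\ref{thm:board}, which uses only comparisons between keys. We do not know whether constant-time \op{Search} forces an exponent greater than one. Our lower bound also leaves open whether $O(\log\log u)$ amortized steps are possible with no contention term.

\end{document}
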